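\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{cite}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conj}{Conjecture}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\Res}{Res}
\newcommand{\mb}[1]{\mathbb{#1}}

\begin{document}

\title[Dan's theorem on a conjecture of Harris]{An elementary proof of Dan's theorem on a conjecture of Harris}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D07, 14C22, 14C30}
\keywords{Harris conjecture, Noether-Lefschetz locus, Hodge locus, periods}

\begin{abstract}
Let $L_1,L_2$ be coplanar lines on a smooth surface of degree $d\ge 6$ in $\mb{P}^3$,
general among the surfaces containing them. Dan proved that the Hodge loci of the classes
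$[L_1]+a[L_2]$, $a\ge 2$, are pairwise distinct, non-reduced and of codimension $2d-6$.
We prove this by writing down their equations, using the Morse lemma, Stokes' theorem and
the residue theorem on a line. The earlier proofs obtain the codimension from Voisin's
classification of the components of codimension at most $2d-7$. Here it follows from the
non-vanishing of one coefficient, which equals $a(1-a)/2$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mb{C}$. Let $U_d$ be the space of smooth surfaces of degree $d\ge4$ in
$\mb{P}^3$. Write $X_u$ for the surface given by $u\in U_d$, and $H$ for its hyperplane
class. By the Noether-Lefschetz theorem, the surfaces carrying a Hodge class outside
$\mb{Q}H$ form a countable union of proper subvarieties of $U_d$. This union is the
\emph{Noether-Lefschetz locus} $\NL_d$.

Let $\gamma$ be a rational Hodge class on $X_o$, and transport it to the surfaces in a small
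analytic neighbourhood $U$ of $o$. The \emph{Hodge locus} $\NL(\gamma)$ is the analytic
subscheme of $U$ defined by the periods
\[u\longmapsto \int_\gamma \psi_u,\]
where $\psi_u$ runs through a holomorphic frame of the spaces $H^0(K_{X_u})$
(see \cite[\S5.3]{v5}). We regard it as a germ at $o$ and shrink $U$ freely.
Following \cite{dan}, an \emph{irreducible component} of $\NL_d$ is a locus $\NL(\gamma)$,
$\gamma\notin\mb{Q}H$, which has irreducible support and is not a proper subscheme of the
Hodge locus of another such class on $X_o$. It is continued along the Zariski closure of its
support by parallel transport of $\gamma$, and it keeps its scheme structure as a Hodge
locus. Distinct components may therefore have the same support. A component is
\emph{special} if its codimension is less than $h^0(K_{X_o})=\binom{d-1}{3}$.

\begin{conj}[Harris]
For each $d\ge5$, the number of special components of $\NL_d$ is finite.
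\end{conj}

The conjecture has a topological form, which ignores scheme structures, and an analytic form,
which counts components as above. Voisin proved it for $d=5$ \cite{v3}, proved it for reduced
components when $d=6,7$ \cite{voilieu}, and found counterexamples in large degree
\cite{voicontr}. For recent work on the topological form in degrees $6$ and $8$, see
\cite{adh} and \cite{mov}. Dan disproved the analytic form for every $d\ge6$ with the
following theorem, of which we give a new proof.

\begin{thm}[{Dan \cite[Theorem 1.1]{dan}}]\label{th1}
Let $d\ge6$, and let $X$ be general among the smooth surfaces of degree $d$ that contain two
coplanar lines $L_1,L_2$. The Hodge loci of the classes $\gamma_a:=[L_1]+a[L_2]$, for integers
$a\ge0$, are pairwise distinct, and
\[\codim\NL(\gamma_a)=\begin{cases} d-3&\mbox{if } a=0,\\ 2d-7&\mbox{if } a=1,\\
2d-6&\mbox{if } a\ge2.\end{cases}\]
The irreducible components of $\NL_d$ of small codimension are counted as follows:
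\[\begin{array}{|c|c|c|c|c|c|}
\hline
\mbox{codimension}& <d-3 & d-3 & 2d-7 & \le 2d-7 & 2d-6\\
\hline
\mbox{number of components}&0&1&1&2&\infty\\
\hline
\end{array}\]
\end{thm}

The closest earlier arguments are Dan's and a second one by Kloosterman
\cite[Proposition 3.1]{klo}. Both have three steps. They show that
$\NL([L_1])\cap\NL([L_2])$ is reduced, using flag Hilbert schemes in \cite{dan} and the
Gorenstein algebras of Hodge classes in \cite{klo}. They estimate the tangent space of
$\NL(\gamma_a)$ through the infinitesimal variation of Hodge structure. Finally, they must
show that the extra tangent direction is obstructed, and they deduce this from Voisin's
classification \cite{v3} of all components of codimension at most $2d-7$.

We replace the three steps by one formula. The plane of the two lines is tangent to $X$ at
$2d-3$ points $q\in L_1\cup L_2$. On a nearby surface, an affine equation of this plane has a
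critical value $c_q$ near each $q$, and the $c_q$ are independent coordinates on $U$. Each
period of $\gamma_a$ is a sum of local terms, one for each $q$, with explicit leading
coefficients in $c_q$ (Proposition \ref{periods}). The linear terms distinguish the loci, and
one quadratic term gives their codimension (Theorem \ref{th2}). This part of the proof uses
no result about the Noether-Lefschetz locus, and it works for all $d\ge5$ and $a\in\mb{Q}$.

Two published theorems are quoted, both only for the table. Its four finite entries restate
Voisin's classification, which we do not reprove. Griffiths' description of cohomology by
residues is used to check that the loci are maximal, as the definition of a component requires.

Cutting a $2$-cycle into a piece of a plane section and discs near the critical points is
Lefschetz's method (see \cite[Chapters 2 and 3]{v5}). The expansion of the integral over such
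a disc is also classical (see, for instance, \cite[\S4]{cvs}). Second order terms of periods
were used by Maclean \cite{mac} to prove that these loci are non-reduced for $d=5$, and by
Duque Franco and Villaflor Loyola \cite{dv} to study Hodge loci at Fermat hypersurfaces.

\section{Proof of main theorem}

Let $d\ge5$ and $a\in\mb{Q}$. Choose coordinates $(x:y:z:w)$ with $L_1=\{x=z=0\}$ and
$L_2=\{y=z=0\}$. Then $X=X_o$ has an equation
\[F=xy\,g(x,y,w)+z\,h(x,y,z,w).\]
Besides the smoothness of $X$, we assume only that \emph{$g$ has $2d-4$ distinct zeros on
$L_1\cup L_2$}. This is a non-empty Zariski open condition. It says that the zeros of $g$ on
$L_j$ form a set $\Sigma_j$ of $d-2$ points, none of which is $p:=L_1\cap L_2$. The plane
curve $X\cap\{z=0\}$ has a node at each point of
\[\Sigma:=\Sigma_1\cup\Sigma_2\cup\{p\}\]
and is smooth at the other points of $L_1\cup L_2$. Choose $w$ with no zero on $\Sigma$, work
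in the chart $w=1$, and scale $F$ so that $g(p)=1$. Let $S_n$ be the space of forms of degree
$n$, viewed as polynomials of degree at most $n$ in $x,y,z$.

\subsection{Residue computations on the two lines}
Consider the $1$-forms
\[\theta_1:=\frac{dy}{yg}\ \mbox{ on } L_1,\qquad \theta_2:=-\frac{dx}{xg}\ \mbox{ on } L_2.\]
Put $r_q:=\Res_q\theta_j$ for $q\in\Sigma_j$, and $r_p:=\Res_p\theta_1=1$. The poles are
simple, so all the $r_q$ are non-zero.

\begin{lem}\label{lem1}
\leavevmode
\begin{enumerate}
\item An element of $S_n$ can be given arbitrary values simultaneously at $n+1$ points of one
of the lines and at $n$ points, different from $p$, of the other.
\item For every $B\in S_{d-3}$ we have $\sum_{q\in\Sigma_2}r_qB(q)=B(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), suppose by symmetry that the first line is $L_2$. Take $B_1(x)+yB_2(y)$, choosing
first $B_1$ and then $B_2$ by Lagrange interpolation. Part (2) is the residue theorem for
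$B\theta_2$, which is regular at infinity and has residue $-B(p)$ at $p$.
\end{proof}

\subsection{Periods and critical values}
Choose equations $F_u$ of $X_u$, holomorphic in $u\in U$, with $F_o=F$. The holomorphic
$2$-forms on $X_u$ are the forms $A\omega_u$ with $A\in S_{d-4}$, where
\begin{equation}\label{omega}
\omega_u=\frac{dx\wedge dy}{\partial_zF_u}=\frac{dy\wedge dz}{\partial_xF_u}
=-\frac{dx\wedge dz}{\partial_yF_u}.
\end{equation}
Thus the ideal of $\NL(\gamma_a)$ is generated by the functions
\[\Pi_a(A):=\frac1{2\pi i}\int_{\gamma_a}A\omega_u,\qquad A\in S_{d-4}.\]

At $q\in\Sigma$ we have $\partial_xF=\partial_yF=0$, so $\partial_zF(q)=h(q)\ne0$. Near $q$,
the surface $X_u$ is therefore a graph over the $(x,y)$-plane. On $X$ we have $z=-xyg/h$, and
this function has a non-degenerate critical point at $q$. The holomorphic Morse lemma with
parameters gives coordinates $(\xi,\eta)$ on $X_u$ near $q$, holomorphic in $u$, such that
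\[z=c_q(u)-\xi\eta,\qquad c_q(o)=0.\]
The derivative of a critical value with respect to a parameter is the derivative of the
function at the critical point. So on the tangent vector at $o$ to the family $F+sG$,
$G\in S_d$, we have
\begin{equation}\label{dc}
dc_q(G)=-G(q)/h(q).
\end{equation}

\begin{prop}\label{periods}
Put $m_q:=1$ for $q\in\Sigma_1$, $m_q:=a$ for $q\in\Sigma_2$, and $m_p:=1-a$. There are
holomorphic functions $e_{q,A}$ and $f_q$ on $U$ such that
\begin{align}
\Pi_a(A)&=\sum_{q\in\Sigma}m_q\,c_q\,e_{q,A}, & e_{q,A}(o)&=r_qA(q),\label{first}\\
\Pi_a(z)&=\sum_{q\in\Sigma}m_q\,c_q^2\,f_q, & f_q(o)&=r_q/2.\label{second}
\end{align}
\end{prop}

\begin{proof}
Fix $j$. At each $q\in\Sigma\cap L_j$, the line $L_j$ is one of the branches of $\xi\eta=0$;
label the coordinates so that it is $\eta=0$. Remove small discs $|\xi|<\epsilon$ around these
points from $L_j$. What remains is a compact surface with boundary in the smooth locus of
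$X\cap\{z=0\}$. For $u$ near $o$, it therefore deforms to a surface
$K_u\subset X_u\cap\{z=0\}$ bounded by the circles $\{|\xi|=\epsilon,\ \eta=c_q/\xi\}$.
Fill these circles with the discs
\[D_q:=\{|\xi|\le\epsilon,\ \eta=c_q\bar\xi/\epsilon^2\}\subset X_u.\]
The cycle $K_u+\sum_q D_q$ varies continuously with $u$ and equals $L_j$ for $u=o$, so it
represents the transport of $[L_j]$. As $K_u$ lies in a complex curve, $A\omega_u$ restricts
to zero on it. Near $q$, expand
$A\omega_u=\sum_{k,l}\alpha_{kl}(u)\,\xi^k\eta^l\,d\eta\wedge d\xi$. By Stokes' theorem,
\begin{equation}\label{disc}
\frac1{2\pi i}\int_{D_q}A\omega_u
=\frac1{2\pi i}\oint_{|\xi|=\epsilon}\sum_{k,l}\frac{\alpha_{kl}}{l+1}\,
\xi^k\Big(\frac{c_q}{\xi}\Big)^{l+1}d\xi
=\sum_{k\ge0}\frac{\alpha_{kk}}{k+1}\,c_q^{k+1}.
\end{equation}

We compute the leading coefficient. For $u=o$, at the points of $L_j$ we have
$dz=-\xi\,d\eta$, so that $d\eta\wedge d\xi=\xi^{-1}d\xi\wedge dz$. At the same points
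$\omega_o=\theta_j\wedge dz$ by \eqref{omega}. Hence
$A\theta_j=\sum_k\alpha_{k0}(o)\xi^{k-1}d\xi$ on $L_j$, and
\[\alpha_{00}(o)=A(q)\Res_q\theta_j.\]
Let $\beta_{kl}$ denote the coefficients for $A=1$. For $A=z=c_q-\xi\eta$ we then have
$\alpha_{00}=c_q\beta_{00}$ and $\alpha_{11}=c_q\beta_{11}-\beta_{00}$. In this case
\eqref{disc} equals $\frac12\beta_{00}c_q^2$ modulo $c_q^3$.

Now add the contributions of $L_1$ and $aL_2$. The only point which occurs twice is $p$.
There, passing from $L_1$ to $L_2$ exchanges $\xi$ and $\eta$, which changes the sign of every
$\alpha_{kk}$. The two discs at $p$ thus have opposite integrals, and this gives the factor
$m_p=1-a$.
\end{proof}

\subsection{Equations of the Hodge loci}
By \eqref{dc} and Lemma \ref{lem1}(1), the $2d-3$ functions $c_q$ are part of a coordinate
system on $U$. We remove three of them by moving the plane. Fix distinct
$q_1,q_2\in\Sigma_1$ and $q_3\in\Sigma_2$, and put
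\[V:=\{c_{q_1}=c_{q_2}=c_{q_3}=0\},\qquad Z:=\{c_q=0 \mbox{ for all } q\in\Sigma\}\subset V.\]
The automorphisms $z\mapsto z+\lambda(x,y)$, with $\deg\lambda\le1$, form a group $\mb{C}^3$.
It moves $X$ in the directions $G=-\lambda\,\partial_zF$, for which $dc_q(G)=\lambda(q)$.
Since $q_1,q_2,q_3$ are not collinear, the action gives an isomorphism of germs
$\mb{C}^3\times V\cong U$. The action lifts to the family of surfaces, so this isomorphism
identifies the schemes $\mb{C}^3\times(\NL(\gamma_a)\cap V)$ and $\NL(\gamma_a)$.
Let $W\subset U$ be the image of $\mb{C}^3\times Z$. It is smooth of codimension $2d-6$.

\begin{thm}\label{th2}
\leavevmode
\begin{enumerate}
\item The loci $\NL(\gamma_0)$ and $\NL(\gamma_1)$ are smooth, of codimension $d-3$ and $2d-7$
respectively. Their scheme-theoretic intersection is $W$.
\item For $a\ne0,1$, the locus $\NL(\gamma_a)$ has support $W$, hence codimension $2d-6$. Its
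tangent space at $o$ has codimension $2d-7$ and determines $a$.
\end{enumerate}
In particular, the loci $\NL(\gamma_a)$, $a\in\mb{Q}$, are pairwise distinct, and they are
non-reduced for $a\neq0,1$.
\end{thm}

\begin{proof}
We may work on $V$. Put
\[E_0:=(\Sigma_1\cup\{p\})\setminus\{q_1,q_2\},\qquad E_1:=\Sigma\setminus\{p,q_1,q_2,q_3\}.\]
The set $E_0$ consists of $d-3$ points of $L_1$. The set $E_1$ consists of $d-4$ points of
$L_1$ and $d-3$ points of $L_2$. By Lemma \ref{lem1}(1), the elements of $S_{d-4}$ take
arbitrary values on either set.

(1) Let $a\in\{0,1\}$. On $V$, only the terms with $q\in E_a$ survive in \eqref{first}. For
$q\in E_a$, choose $A_q\in S_{d-4}$ equal to $1$ at $q$ and to $0$ on the rest of $E_a$. The
periods $\Pi_a(A_q)$ are obtained from the $c_q$, $q\in E_a$, by a matrix which is diagonal
and invertible at $o$. So the ideal of $\NL(\gamma_a)\cap V$ is $(c_q: q\in E_a)$. This gives
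all the assertions of (1).

(2) Let $a\ne0,1$. By \eqref{first}, $Z\subset\NL(\gamma_a)$. Take the polynomials $A_q$
chosen for $E_1$, and define $M\subset V$ by the equations $\Pi_a(A_q)=0$, $q\in E_1$. Thus
\[Z\subset\NL(\gamma_a)\cap V\subset M.\]
The differentials of these equations at $o$ are $m_qr_q\,dc_q+(1-a)A_q(p)\,dc_p$. Hence $M$ is
smooth of codimension $2d-7$ in $V$, the function $t:=c_p/a$ is a coordinate on $M$, and $Z$ is
the hypersurface $t=0$ of $M$. Write $c_q|_M=t\,b_q$ for $q\in\Sigma$, with $b_q$ holomorphic.

Choose $\ell\in S_1$ with $\ell(p)=1$ and $\ell(q_3)=0$, and set
\[v_q:=0\ \mbox{ for } q\in\Sigma_1,\qquad v_p:=a,\qquad
v_q:=(a-1)\ell(q)\ \mbox{ for } q\in\Sigma_2.\]
These numbers vanish at $q_1,q_2,q_3$, so there is a vector $v\in T_oV$ with $dc_q(v)=v_q$ for
all $q$. For every $A\in S_{d-4}$, formula \eqref{first} and Lemma \ref{lem1}(2) give
\[d\Pi_a(A)(v)=(1-a)a\,A(p)+a(a-1)\sum_{q\in\Sigma_2}r_q\ell(q)A(q)=0.\]
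So $v$ is tangent to $\NL(\gamma_a)\cap V$. As $dt(v)=1$, we get $b_q(o)=v_q$ and
\[T_o(\NL(\gamma_a)\cap V)=T_oZ\oplus\mb{C}v=T_oM.\]
For $q\in\Sigma_2\setminus\{q_3\}$, the ratio $dc_q/dc_p$ on this space is $(1-1/a)\ell(q)$.
Since $\ell(q)\ne0$, the space determines $a$.

Finally, \eqref{second} gives $\Pi_a(z)|_M=t^2\sum_q m_qb_q^2f_q$. Lemma \ref{lem1}(2) applies
to $\ell^2$ because $d\ge5$, so the value of the last sum at $o$ is
\[\frac12\sum_{q\in\Sigma}m_qr_qv_q^2=\frac{(1-a)a^2+a(a-1)^2}{2}=\frac{a(1-a)}2\ne0.\]
Hence $t^2$ vanishes on $\NL(\gamma_a)\cap V$, and the support of this scheme is $Z$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Theorem \ref{th2} proves everything except the table. For the table we first check
maximality. The main point is a case of the Noether-Lefschetz theorem with base locus
(cf. \cite{bn}). We give the usual infinitesimal argument, with an ideal that also appears in
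\cite[\S3]{klo}.

\begin{lem}\label{max}
Each $\NL(\gamma_a)$ is an irreducible component of $\NL_d$.
\end{lem}

\begin{proof}
The support is irreducible by Theorem \ref{th2}. Suppose that
$\NL(\gamma_a)\subset\NL(\gamma)$ for a Hodge class $\gamma\notin\mb{Q}H$ on $X$. For
$\delta\in H^{1,1}(X)$ and $B\in S_{2d-4}$, put
\[\phi_\delta(B):=\int_\delta\Res\frac{B\,dx\wedge dy\wedge dz}{F^2}.\]
By Griffiths' theorem (\cite{gr}, \cite[\S6.1]{v5}), these residues span
$H^{2,0}(X)\oplus H^{1,1}(X)_{\mathrm{prim}}$. So the kernel of $\delta\mapsto\phi_\delta$ is
$\mb{C}H$. Differentiating under the integral sign shows that the derivative of
$\int_\delta A\omega_u$ along $F+sG$ is $-\phi_\delta(AG)$.

The classes $[L_1]$, $[L_2]$ and $\gamma$ remain Hodge on the nearby surfaces containing
$L_1\cup L_2$, and on the projective transforms of $X$. Their functionals therefore vanish on
$S_{d-4}I_d=I_{2d-4}$, where $I$ is the homogeneous ideal
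\[I:=(z,\,xy,\,\partial_xF,\,\partial_yF,\,\partial_zF)=(z,\,xy,\,yg,\,xg,\,h).\]
As $X$ is smooth, $z,xy,g,h$ have no common zero. They form a regular sequence of degrees
$1,2,d-2,d-1$, so their ideal has codimension one in degree $2d-4$. In that degree it equals
$I_{2d-4}+\mb{C}w^{d-2}g$. Hence $I_{2d-4}$ has codimension at most $2$, and the three classes
are linearly dependent modulo $H$. The classes $[L_1],[L_2]$ are independent modulo $H$,
because their combinations have infinitely many distinct Hodge loci. So $\gamma$ is a
combination of them modulo $H$.

If $\gamma$ were not proportional to $\gamma_a$ modulo $H$, the periods of $\gamma$ and
$\gamma_a$ would span those of $\gamma_0$ and $\gamma_1$. Then $\NL(\gamma_a)\subset W$ as
schemes, which contradicts $\codim T_o\NL(\gamma_a)\le2d-7$. Thus
$\NL(\gamma)=\NL(\gamma_a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For $u\in Z$, the discs $D_q$ lie in the plane $z=0$. The cycle $K_u+\sum_qD_q$ is then a
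complex curve of degree one, that is, a line. So $L_1$ and $L_2$ move with the surface along
$W$, and any continuation of $\NL(\gamma_a)$, $a\ge2$, that returns to $o$ is the Hodge locus
of $[L_1']+a[L_2']$ for two lines $L_1',L_2'\subset X$. Since $X$ contains only finitely many
lines, each component accounts for only finitely many of the distinct germs $\NL(\gamma_a)$,
$a\ge2$. By Lemma \ref{max}, there are infinitely many components of codimension $2d-6$.

The other entries are Voisin's theorem \cite[Th\'eor\`eme 0.2]{v3}, which we quote in the form
used in \cite{dan} and \cite[\S3]{klo}: \emph{if $d\ge5$, $\gamma\notin\mb{Q}H$, and
$\NL(\gamma)$ has irreducible support of codimension at most $2d-7$, then at a general point
of this support $\gamma$ is, modulo $\mb{Q}H$, a multiple of the class of a line or of a
conic.} The pairs (surface, line) form an irreducible family, and so do the pairs (surface,
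conic). Hence the components of codimension at most $2d-7$ are exactly those given by
$\NL(\gamma_0)$ and $\NL(\gamma_1)$, of codimension $d-3$ and $2d-7$.
\end{proof}

\begin{rem}
A component can return to $o$ with a different scheme structure: for $a\neq0$, a loop
exchanging the two lines carries $\gamma_a$ to $a\gamma_{1/a}$. In the count above each such
branch keeps its own structure as a Hodge locus. One does not pass to the scheme-theoretic
union of the branches.
\end{rem}

\end{document}
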